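\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\dR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\dist}{\mathrm{dist}}

\title{A short proof of Bakry-\'Emery self-improvement\\ on edge-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blachar, Pajot and Salez recently showed that on an edge-regular graph, the condition $\CD(\kappa,\infty)$ implies $\CD(\kappa,n)$ for an explicit and optimal value of $n$. We give a short, self-contained proof of their theorem by a change of variables. Once the test function is divided by the distance to the base point, the curvature-dimension inequality splits into two independent conditions: the first does not involve $n$, and the second is a numerical bound on $n$.
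\end{abstract}

\section{Introduction}

Throughout, $G=(V,E)$ is a simple, undirected, connected and locally finite graph with at least one edge. We write $\dist(\cdot,\cdot)$ for its metric and $N_x$ for the neighborhood of a vertex $x$. For $f,g\in\dR^V$, the Laplacian, the carr\'e du champ and its iterate are given by
\begin{align*}
\Delta f(x) &:= \sum_{y\in N_x}\left(f(y)-f(x)\right),\\
\Gamma_1(f,g)(x) &:= \frac12\sum_{y\in N_x}\left(f(y)-f(x)\right)\left(g(y)-g(x)\right),\\
\Gamma_2(f,f) &:= \frac12\,\Delta\Gamma_1(f,f)-\Gamma_1(f,\Delta f).
\end{align*}
For $\kappa\in\dR$ and $n\in(0,\infty]$, the \emph{curvature-dimension} condition $\CD(\kappa,n)$ requires that
\begin{equation}
\label{def:CD}
\Gamma_2(f,f)(o)\ \ge\ \kappa\,\Gamma_1(f,f)(o)+\frac{(\Delta f(o))^2}{n},
\end{equation}
for all $o\in V$ and $f\in\dR^V$, with the conventions $1/\infty=0$ and $1/0=\infty$. Bakry and \'Emery \cite{BE} introduced it for diffusions, as a substitute for a lower bound $\kappa$ on the Ricci curvature together with an upper bound $n$ on the dimension. Its study on graphs was developed in \cite{Sch,LY,KKRT,CLP}, among other works.

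A finite dimension parameter gives control on the size of the balls $B(x,r):=\{y\in V\colon\dist(x,y)<r\}$. The following result is due to M\"unch for finite graphs, and to Russ and Pajot in general. We quote it in the form given in \cite{BPS}, and use it only for Corollary \ref{co:VD}.

\begin{theorem}[Finite dimension and volume doubling \cite{Mun,RP}]
\label{th:VD}
Let $G$ satisfy $\CD(0,n)$ with $n<\infty$, and have degrees at most $d$. There is $C=C(n,d)<\infty$ such that $\#B(x,2r)\le C\,\#B(x,r)$ for every $x\in V$ and every integer $r\ge1$.
\end{theorem}

It is therefore useful to know when a finite dimension comes for free. Blachar, Pajot and Salez \cite{BPS} answered this question for \emph{edge-regular} graphs, i.e.\ those for which there are integers $d\ge 1$ and $\tau\ge0$ with
\begin{equation}
\label{def:ER}
\#N_x=d\quad\text{for all }x\in V,\qquad\text{and}\qquad \#(N_x\cap N_y)=\tau\quad\text{for all }\{x,y\}\in E.
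\end{equation}
The purpose of this note is to give a simpler proof of their main theorem.

\begin{theorem}[Optimal self-improvement \cite{BPS}]
\label{th:main}
Let $G$ be edge-regular with parameters $(d,\tau)$, and let $\kappa\in\dR$ be such that $\CD(\kappa,\infty)$ holds. Then:
\begin{enumerate}
\item $2\kappa\le 4+\tau$;
\item $G$ satisfies $\CD(\kappa,n)$, where $n:=4d/(4+\tau-2\kappa)$;
\item $G$ does not satisfy $\CD(\kappa,n')$ for any $n'\in(0,n)$.
\end{enumerate}
\end{theorem}

When $\kappa=0$ we have $n\le d$, so $\CD(0,d)$ holds and Theorem \ref{th:VD} applies.

\begin{corollary}[Volume doubling for edge-regular graphs \cite{BPS}]
\label{co:VD}
Edge-regular graphs satisfying $\CD(0,\infty)$ are volume doubling, and hence of polynomial growth, with constants determined by the degree.
\end{corollary}

Guo, Huang and Huang \cite{GHH} have since extended this corollary to all graphs of bounded degree, settling a conjecture from \cite{CLP}. Their argument avoids self-improvement, and does not yield Theorem \ref{th:main}.

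We know of two earlier routes to Theorem \ref{th:main}. The proof in \cite{BPS} introduces a notion of \emph{height function}, and shows by the Cauchy-Schwarz inequality for the bilinear form $\Gamma_2-\kappa\Gamma_1$ that such a function determines the optimal dimension. It then checks that a multiple of $\dist(o,\cdot)$ qualifies, by evaluating each of the three terms of the mixed quantity $\Gamma_2(f,\dist(o,\cdot))(o)$, which also appears in \cite{CKLMPS}. The second route is older. In an edge-regular graph, every vertex is \emph{$S_1$-out regular} in the sense of Cushing, Liu and Peyerimhoff, and the theorem can be extracted from their formula for the curvature at such a vertex \cite[Theorem 5.7]{CLP}. Here one writes down the matrix of $\Gamma_2$ on the vertices within distance two of $o$, removes the second sphere by a Schur complement, and studies the spectrum of the result. A streamlined version of this analysis is given in \cite{CKLP}.

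Our proof needs no mixed $\Gamma_2$, no Cauchy-Schwarz inequality and no matrix analysis. We substitute $f=u\cdot\dist(o,\cdot)$ in $\Gamma_2(f,f)(o)$ and obtain one identity, equation (\ref{eq:split}) below, from which the three assertions can be read off. The expansion of $\Gamma_2$ that we start from is standard \cite{LY,KKRT}, and we rederive it. The distance was already used as a test function in \cite[Theorem 1.2]{KKRT}, and it is the extremal function in both routes above. What we add is the substitution, which is in the spirit of the ground-state transform for Schr\"odinger operators, and which we have not seen used for this purpose.

Some assumption on $G$ is needed for self-improvement: a computer-assisted counter-example is given in \cite{BPS}, and regular ones are announced in \cite{GHH}. In Section \ref{sec:example}, we use the same substitution to verify a counter-example by hand.

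\section{Proof of the main result}

Fix a vertex $o\in V$. Since (\ref{def:CD}) is unaffected by adding a constant to $f$, we only consider functions with $f(o)=0$.

\begin{definition}[Slope and energy]
The \emph{slope} of $f$ is the function $u\colon V\setminus\{o\}\to\dR$ given by $u(x):=f(x)/\dist(o,x)$. Its \emph{energy} is
\[
\cE(u)\ :=\ \sum_{\{x,y\}}\left(u(x)-u(y)\right)^2,
\]
where the sum runs over the edges that meet $N_o$ and do not contain $o$, each counted once.
\end{definition}

Every function on $V\setminus\{o\}$ is the slope of exactly one $f$. Moreover $u=f$ on $N_o$, so that
\begin{equation}
\label{eq:first}
\Delta f(o)=\sum_{x\in N_o}u(x)\qquad\text{and}\qquad 2\Gamma_1(f,f)(o)=\sum_{x\in N_o}u(x)^2.
\end{equation}
The next lemma does the same for $\Gamma_2$. We write $d_x:=\#N_x$ and $\tau_x:=\#(N_x\cap N_o)$.

\begin{lemma}[$\Gamma_2$ in terms of the slope]
\label{lm:slope}
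On any graph,
\[
\Gamma_2(f,f)(o)\ =\ \cE(u)+\frac12\left(\Delta f(o)\right)^2+\frac14\sum_{x\in N_o}\left(4+\tau_x-d_o-d_x\right)u(x)^2.
\]
\end{lemma}

\begin{proof}
Using the definition of $\Gamma_2$, and then completing the square in each $f(y)$, we have
\begin{align*}
4\Gamma_2(f,f)(o)
&=\sum_{x\in N_o}\Big(2\Gamma_1(f,f)(x)-2f(x)\Delta f(x)\Big)-d_o\sum_{x\in N_o}f(x)^2+2\left(\Delta f(o)\right)^2\\
&=\sum_{x\in N_o}\sum_{y\in N_x}\left(f(y)-2f(x)\right)^2-\sum_{x\in N_o}(d_o+d_x)f(x)^2+2\left(\Delta f(o)\right)^2.
\end{align*}
An edge $\{x,y\}$ with $x\in N_o$ contributes to the double sum as follows:
\[
\begin{array}{ll}
4u(x)^2 & \text{if }y=o,\\[3pt]
4\left(u(x)-u(y)\right)^2+u(x)^2+u(y)^2\qquad & \text{if }\dist(o,y)=1,\\[3pt]
4\left(u(x)-u(y)\right)^2 & \text{if }\dist(o,y)=2.
\end{array}
\]
Indeed, in the second case the edge occurs in both directions and gives $(u(y)-2u(x))^2+(u(x)-2u(y))^2$, while in the third case $f(y)=2u(y)$. As each $x\in N_o$ lies on $\tau_x$ edges of the second kind, the double sum equals $4\cE(u)+\sum_{x\in N_o}(4+\tau_x)u(x)^2$.
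\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Set $\lambda:=(4+\tau-2\kappa)/(4d)$, and let $\bar u$ be the average of $u$ on $N_o$. By (\ref{def:ER}), (\ref{eq:first}) and Lemma \ref{lm:slope},
\begin{align}
\Gamma_2(f,f)(o)-\kappa\,\Gamma_1(f,f)(o)
&=\cE(u)+d\left(\lambda-\tfrac12\right)\sum_{x\in N_o}u(x)^2+\tfrac12\left(\Delta f(o)\right)^2\nonumber\\
&=\underbrace{\cE(u)+d\left(\lambda-\tfrac12\right)\sum_{x\in N_o}\left(u(x)-\bar u\right)^2}_{=:\ \cF(u)}\ +\ \lambda\left(\Delta f(o)\right)^2,
\label{eq:split}
\end{align}
where the second line uses $\Delta f(o)=d\bar u$. Note that adding a constant to $u$ does not change $\cF(u)$.

For the function with slope $u-\bar u$, the last term of (\ref{eq:split}) vanishes, so $\CD(\kappa,\infty)$ gives $\cF(u)=\cF(u-\bar u)\ge0$. Hence the left-hand side of (\ref{eq:split}) is always at least $\lambda(\Delta f(o))^2$. For $u\equiv1$ there is equality, and $\Delta f(o)=d\ne0$. Since $o$ is arbitrary, it follows that for every $m\in(0,\infty]$,
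\[
\CD(\kappa,m)\text{ holds}\quad\Longleftrightarrow\quad 1/m\le\lambda.
\]
The case $m=\infty$ is Item 1, and Items 2 and 3 follow because $n=1/\lambda$.
\end{proof}

\section{An example without edge-regularity}
\label{sec:example}

Lemma \ref{lm:slope} is also convenient for explicit computations. We illustrate this on a graph that was already considered in \cite[Section 2]{CLP}.

\begin{lemma}[A bipartite graph with no finite dimension]
The complete bipartite graph $K_{2,6}$ satisfies $\CD(0,\infty)$, and violates $\CD(0,n)$ whenever $n<\infty$.
\end{lemma}

\begin{proof}
For any vertex $o$ and any $x\in N_o$, we have $\tau_x=0$ and $d_o+d_x=8$. Thus, Lemma \ref{lm:slope} reads
\[
\Gamma_2(f,f)(o)\ =\ \cE(u)-\sum_{x\in N_o}u(x)^2+\frac12\left(\Delta f(o)\right)^2.
\]
Pick a vertex $y\ne o$ on the same side as $o$. It is adjacent to all of $N_o$, so
\[
\cE(u)\ \ge\ \sum_{x\in N_o}\left(u(x)-u(y)\right)^2\ \ge\ \sum_{x\in N_o}u(x)^2-\frac{(\Delta f(o))^2}{d_o}.
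\]
As $d_o\ge2$, this gives $\Gamma_2(f,f)(o)\ge0$. On the other hand, when $d_o=2$ and $u\equiv1$, we find $\Delta f(o)=2$ and $\Gamma_2(f,f)(o)=0$, which rules out every finite $n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BE}
D.~Bakry and M.~\'Emery.
Diffusions hypercontractives.
In \emph{S\'eminaire de probabilit\'es XIX}, Lecture Notes in Math.\ 1123, pages 177--206. Springer, 1985.

\bibitem{BPS}
G.~Blachar, H.~Pajot and J.~Salez.
Edge-regular graphs with non-negative curvature have polynomial growth.
arXiv:2606.11094, 2026.

\bibitem{CKLMPS}
D.~Cushing, S.~Kamtue, S.~Liu, F.~M\"unch, N.~Peyerimhoff and H.~B.~Snodgrass.
Bakry-\'Emery curvature sharpness and curvature flow in finite weighted graphs. I. Theory.
arXiv:2204.10064, 2022.

\bibitem{CKLP}
D.~Cushing, S.~Kamtue, S.~Liu and N.~Peyerimhoff.
Bakry-\'Emery curvature on graphs as an eigenvalue problem.
\emph{Calc. Var. Partial Differential Equations}, 61, 2022. arXiv:2102.08687.

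\bibitem{CLP}
D.~Cushing, S.~Liu and N.~Peyerimhoff.
Bakry-\'Emery curvature functions on graphs.
\emph{Canad. J. Math.}, 72:89--143, 2020. arXiv:1606.01496.

\bibitem{GHH}
Q.~Guo, X.~Huang and Y.~C.~Huang.
Nonnegative Bakry-\'Emery curvature on bounded-degree graphs implies volume doubling and Poincar\'e inequalities.
arXiv:2607.15522, 2026.

\bibitem{KKRT}
B.~Klartag, G.~Kozma, P.~Ralli and P.~Tetali.
Discrete curvature and abelian groups.
\emph{Canad. J. Math.}, 68:655--674, 2016. arXiv:1501.00516.

\bibitem{LY}
Y.~Lin and S.-T.~Yau.
Ricci curvature and eigenvalue estimate on locally finite graphs.
\emph{Math. Res. Lett.}, 17:343--356, 2010.

\bibitem{Mun}
F.~M\"unch.
Li-Yau inequality under $CD(0,n)$ on graphs.
arXiv:1909.10242, 2019.

\bibitem{RP}
E.~Russ and H.~Pajot.
Infinite graphs satisfying the Bakry-\'Emery curvature condition $CD(0,n)$: the modified heat equation and applications to geometric analysis.
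arXiv:2507.19235, 2025.

\bibitem{Sch}
M.~Schmuckenschl\"ager.
Curvature of nonlocal Markov generators.
In \emph{Convex geometric analysis}, MSRI Publ.\ 34, pages 189--197. Cambridge Univ.\ Press, 1999.

\end{thebibliography}

\end{document}
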